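\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}

\title{Ends of graphs of groups with arbitrary edge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the fundamental group of an arbitrary graph of groups splits over a finite subgroup if and only if its Bass--Serre tree is a limit of folds of a restricted kind, starting from a tree that displays such a splitting. This removes the finiteness hypotheses from a theorem of Touikan. For a finite graph of groups finitely many folds suffice unless the tree contains a line of infinitely generated groups, and this exception is necessary. We also prove that if a free group is an amalgam $A*_CB$, then $C$, whatever its rank, has a basis each of whose elements is primitive in $A$ or in $B$. Finally, we show that one-endedness is decidable for finite graphs of finitely generated virtually free groups.
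\end{abstract}

\section{Introduction}

Stallings \cite{St71} proved that a finitely generated group has more than one end exactly when it splits non-trivially, as an amalgamated free product or an HNN extension, over a finite subgroup. We take this as the definition for all groups: $G$ is \emph{many ended relative to} a collection $\calH$ of subgroups if it has such a splitting in which each member of $\calH$ is conjugate into a vertex group.

Given an action of $G$ on a tree $T$, one would like to read this property off the vertex and edge groups. Sometimes that can be done at once.

\begin{defn}\label{def:visible}
A $G$-tree $T$ is \emph{visibly many ended relative to $\calH$} if the members of $\calH$ are elliptic in $T$ and either
\begin{enumerate}[(a)]
\item some edge with finite stabilizer lies on the axis of a hyperbolic element, or
\item some vertex group $G_v$ is many ended relative to its incident edge groups and the groups $gHg^{-1}\cap G_v$, for $g\in G$ and $H\in\calH$.
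\end{enumerate}
\end{defn}

Touikan \cite[Theorem 3.1]{Tou15} described what happens otherwise, assuming that $G$ is finitely generated and that $T$ is minimal with infinite, finitely generated edge groups. If $G$ is many ended but $T$ is not visibly so, then some vertex group and exactly one of its incident edge groups split compatibly over a finite group, and $T$ can be unfolded. Diao and Feighn \cite{DF} had earlier found and iterated such unfoldings to detect free decompositions, also for finitely generated edge groups. For cyclic edge groups the subject goes back to Shenitzer \cite{She} and Swarup \cite{Swa}; see also \cite{Wil,Cas}. The related unfolding theorem of Mihalik and Shepherd \cite{MS} again assumes that edge groups are finitely generated.

Our main result, Theorem \ref{thm:main}, makes no assumption on $G$ or on $T$. It is somewhat technical, so we begin with its consequences.

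The basic move is a \emph{tight cleaving} (Definition \ref{def:tight}). One splits vertex groups over finite subgroups, in such a way that each edge of these splittings is accounted for by exactly one incident edge group, and unfolds $T$ accordingly. The simplest example turns $(A_1*A_2)*_{C_1*C_2}B$, where $C_i\le A_i$, into $A_1*_{C_1}B*_{C_2}A_2$. The cleaving is \emph{elementary} if just one vertex group and one edge group are split, once each and non-trivially.

A line in $T$ is \emph{wild} if none of its vertex or edge groups is finitely generated. A group $H$ is \emph{accessible} if there is no infinite sequence $H=H_0,H_1,\dots$ in which each $H_{i+1}$ is a vertex group of a non-trivial one-edge splitting of $H_i$ over a finite group.

\begin{thm}\label{thm:criterion}
Let $G$ be any group and $T$ any $G$-tree in which the members of $\calH$ are elliptic.
\begin{enumerate}[(1)]
\item $G$ is many ended relative to $\calH$ if and only if $T$ is the direct limit of a sequence $T_0\to T_1\to\cdots$ in which each $T_n$ is a tight cleaving of $T_{n+1}$ and $T_0$ is visibly many ended relative to $\calH$.
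\item If $T$ is cocompact and has no wild line, the sequence can be taken to be finite.
\item Suppose that $T$ is cocompact and that all of its vertex groups, or all of its edge groups, are finitely generated and accessible. Then any process of successive elementary cleavings relative to $\calH$ terminates, and $G$ is many ended relative to $\calH$ if and only if the final tree is visibly so.
\end{enumerate}
\end{thm}

The case of finitely generated edge groups is essentially contained in \cite{DF,Tou15}. Part (2) applies to $A*_CB$ as soon as one of $A$, $B$, $C$ is finitely generated, and to $A*_C$ as soon as one of $A$, $C$ is. If none is, then both (2) and the conclusion of Touikan's theorem can fail, even when $G$ is free of rank two (Example \ref{ex:sharp}). So the limit in (1) cannot be avoided.

Swarup's theorem, in the form extended to virtually free groups in \cite[Theorem 1.6]{Tou15}, finds one factor common to a finitely generated edge group and a vertex group. For free groups we show that such factors account for the whole edge group, with no restriction on rank.

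\begin{thm}\label{thm:basis}
Let a free group be the fundamental group of a graph of groups. There are bases $\calB_v$ of the vertex groups and $\calB_e$ of the edge groups, a well-ordering of $\bigsqcup_v\calB_v$, and an injection $b\mapsto x_b$ from $\bigsqcup_e\calB_e$ to $\bigsqcup_v\calB_v$ with the following property. For each $b\in\calB_e$, one of the two edge maps of $e$ sends $b$ to a conjugate of $x_b$, and the other sends $b$ to a conjugate of a word in basis elements that precede $x_b$.

In particular, if $A*_CB$ is free, then $C$ has a basis each of whose elements is primitive in $A$ or in $B$.
\end{thm}

Here conjugation takes place within the relevant vertex group. In finite rank the last assertion can also be derived by induction from the moves of \cite{DF}, although we have not seen it stated.

A \emph{factor} of a group $H$ is a vertex stabilizer of an $H$-tree with finite edge stabilizers. The next result removes both finite generation hypotheses from \cite[Theorem 1.6]{Tou15}, and holds at every edge of every splitting.

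\begin{thm}\label{thm:vfree}
Let a virtually free group $G$ act on a tree, and let $e$ be an edge with $G_e$ infinite. Then some infinite, finitely generated group $C$ is a factor both of $G_e$ and of $G_v$, for an endpoint $v$ of $e$. If $t\in G$ takes $v$ to the other endpoint of $e$, then $t^{-1}Ct$ can be taken to be elliptic in the $G_v$-tree that exhibits $C$ as a factor.
\end{thm}

Our last application is algorithmic.

\begin{thm}\label{thm:algorithm}
There is an algorithm that takes a finite presentation of a group $G$, known to be the fundamental group of a finite graph of finitely generated virtually free groups, and decomposes $G$ as a finite graph of groups with finite edge groups and finite or one-ended vertex groups. In particular, it decides whether $G$ is one ended.
\end{thm}

For graphs of free groups this is the main theorem of \cite{DF}. The groups above need not be virtually torsion-free \cite{Hug}, so one cannot reduce to that case by passing to finite index. The algorithm of \cite{Tou18} applies to many more groups, but it excludes $2$-torsion and finds free decompositions rather than splittings over finite groups. We do not give a complexity bound.

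The proofs in \cite{DF,Tou15} collapse free faces of a cocompact subcomplex of a product of two trees, which in \cite{Tou15} is Guirardel's core \cite{Gui}. This idea goes back to Bestvina and Feighn \cite[Lemma 4.1]{BF94}, and we borrow it for the finite part of Theorem \ref{thm:main}. In general there may be no free face to start from. We therefore work in the opposite direction: we choose a root in each fibre of the product and grow the fibre outwards. That trees are obtained by folding, possibly in the limit, is familiar from \cite{St91,BF91,Dun98}. The point here is that the folds can be chosen so that they only assemble vertex and edge groups from their factors.

\section{Preliminaries}

\subsection{Group actions}

Trees are simplicial and actions have no inversions, so every $G$-tree has an invariant orientation. Actions are not assumed to be minimal or cocompact. A \emph{cell} is a vertex or an edge, $G_c$ is the stabilizer of the cell $c$, and a \emph{spur} is a vertex of valence one. A group is \emph{elliptic} if it fixes a vertex. We use Bass--Serre theory \cite{Ser} freely.

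If $H$ acts on a tree $S$, let $S(H)$ be the union of the axes of its hyperbolic elements. The following facts are standard; see \cite[\S I.6]{Ser} and \cite[\S7]{Bas}.

\begin{lem}\label{lem:min}
Let $H$ act on a tree $S$ with finite edge stabilizers of bounded order. Then $S(H)$ is empty if and only if $H$ is elliptic. Otherwise $S(H)$ is the unique minimal $H$-invariant subtree. If $H$ is finitely generated, then $S(H)$ has finitely many $H$-orbits of edges.
\end{lem}

The bound on the orders is used as follows. A group with no hyperbolic element and no fixed vertex is the increasing union of the stabilizers of the edges of a ray. Here it would be finite, and hence elliptic.

Collapsing all edges outside the orbit of an edge on an axis gives a non-trivial one-edge splitting. Thus $G$ is many ended relative to $\calH$ if and only if it has a hyperbolic element in some $G$-tree with finite edge stabilizers in which the members of $\calH$ are elliptic.

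\begin{lem}\label{lem:visible}
Let the members of $\calH$ be elliptic in $T$. Then $T$ is visibly many ended relative to $\calH$ if and only if $G$ is many ended relative to $\calH$ together with the edge groups of $T$.
\end{lem}

\begin{proof}
In case (a) of Definition \ref{def:visible}, collapse all edges outside the orbit of the given one. In case (b), replace each vertex in the orbit of $v$ equivariantly by a copy of the given $G_v$-tree, attach each old edge at a vertex fixed by its stabilizer, and collapse the old edges. Either way we obtain the required splitting of $G$.

Conversely, let $S$ be the tree of such a splitting. If some $G_v$ is not elliptic in $S$, then (b) holds by Lemma \ref{lem:min}. Otherwise there is an equivariant map $p$ from the vertices of $T$ to those of $S$. An infinite group fixes at most one vertex of $S$, so $p$ identifies the endpoints of every edge with infinite stabilizer. An element that is hyperbolic in $S$ is hyperbolic in $T$, and $p$ cannot be constant on its axis. Hence (a) holds.
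\end{proof}

\subsection{Tight cleavings}

\begin{lem}\label{lem:incidence}
Let $(R_i)_{i\in I}$ be non-empty subtrees of a tree $R$ such that each edge of $R$ lies in exactly one $R_i$. Let $\check R$ be the bipartite graph that joins $i\in I$ to every vertex of $R_i$. Then $\check R$ is a tree, which we call the \emph{incidence tree}.
\end{lem}

\begin{proof}
Attaching a cone along each $R_i$ gives a contractible complex. Each edge of $R$ is a free face of one triangle, and collapsing these triangles leaves $\check R$.
\end{proof}

\begin{defn}\label{def:tight}
Let $T$ be a $G$-tree. Suppose we are given a tree $R_v$ for each vertex $v$, and an action of $G$ on $\bigsqcup_vR_v$ with finite edge stabilizers such that $gR_v=R_{gv}$. Suppose we are also given a non-empty subtree $R_{v,e}\subset R_v$ for each edge $e$ at $v$, such that $gR_{v,e}=R_{gv,ge}$ and
\begin{enumerate}[(T1)]
\item each edge of $R_v$ lies in exactly one $R_{v,e}$;
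\item for each edge $e=uv$, at least one of $R_{u,e}$ and $R_{v,e}$ is a single vertex.
\end{enumerate}
The associated \emph{tight cleaving} $T'$ has as vertices those of $\bigsqcup_vR_v$. For each edge $e=uv$ of $T$, it has an edge joining each vertex of $R_{u,e}$ to each vertex of $R_{v,e}$. It is \emph{relative to $\calH$} if the members of $\calH$ are elliptic in $T'$.
\end{defn}

There is an equivariant simplicial surjection $T'\to T$ sending the vertices of $R_v$ to $v$.

\begin{lem}\label{lem:tight}
$T'$ is a tree. The stabilizer of each cell of $T'$ is a factor of the stabilizer of its image. Every edge group of $T$ is elliptic in $T'$.
\end{lem}

\begin{proof}
Take the incidence trees $\check R_v$, and for each edge $e=uv$ join the vertex $e$ of $\check R_u$ to the vertex $e$ of $\check R_v$. This gives a tree. For each $e$ name its endpoints so that $R_{u,e}$ is a single vertex $x$. The vertex $e$ of $\check R_u$ then has valence two, and contracting the two edges at each such vertex gives $T'$.

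The group $G_e$ fixes $x$. The stabilizers of the cells over $v$ and over $e$ are the vertex stabilizers of $G_v$ acting on $R_v$ and of $G_e$ acting on $R_{v,e}$, respectively.
\end{proof}

A tight cleaving is \emph{elementary} if $\bigsqcup_vR_v$ has one orbit of edges and, when $R_{v,e}$ contains an edge, $G_e$ is not elliptic in $R_{v,e}$. By (T1), $G_e$ is then transitive on the edges of $R_{v,e}$. So $R_v$ and $R_{v,e}$ are the trees of non-trivial one-edge splittings of $G_v$ and $G_e$ over the same finite group. In the quotient graph of groups, $G_v$ and $G_e$ are each replaced by the one or two vertex groups of its splitting, and the other groups are unchanged. This is the move of \cite[Corollary 4.1]{Tou15}.

\subsection{Products of trees and leaf spaces}

For the rest of this section $T$ is a $G$-tree, and $S$ is a $G$-tree whose edge stabilizers are finite of bounded order. The letter $k$ denotes an edge of $S$.

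Let $X=(X_k)$ be a family of non-empty subtrees of $T$ with $X_{gk}=gX_k$. For a cell $c$ of $T$, let $F_c\subset S$ be the forest consisting of all vertices of $S$ and those edges $k$ with $c\subset X_k$. If $v$ is an endpoint of $e$, then $F_e\subset F_v$.

The \emph{leaf space} $L(X)$ is the graph whose cells are the pairs $(c,K)$, where $K$ is a component of $F_c$. The edge $(e,J)$ is incident to the vertex $(v,K)$ when $v\in e$ and $J\subset K$. Geometrically, the forests $F_c$ are the fibres over $T$ of the subcomplex of $S\times T$ formed by $S^{(0)}\times T$ and the sets $k\times X_k$.

\begin{lem}\label{lem:leaf}
$L(X)$ is a $G$-tree, and every subgroup that is elliptic in both $S$ and $T$ is elliptic in $L(X)$.
\end{lem}

\begin{proof}
For a vertex $w$ of $S$, the cells $(c,K)$ with $w\in K$ form a copy $L_w$ of $T$. Let $S'$ be a finite subtree of $S$, and let $w'\notin S'$ be joined to $S'$ by an edge $k$. Then $L_{w'}$ meets $\bigcup_{w\in S'}L_w$ exactly in its copy of the tree $X_k$. By induction these unions are trees, and $L(X)$ is their directed union. A group fixing $w\in S$ and $v\in T$ fixes the copy of $v$ in $L_w$.
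\end{proof}

\begin{lem}\label{lem:grow}
Give $T$ an invariant orientation, and let $X'_k$ be the union of $X_k$ with all edges whose initial vertex lies in $X_k$. Then the natural map $L(X)\to L(X')$ exhibits $L(X)$ as a tight cleaving of $L(X')$.
\end{lem}

\begin{proof}
Write $F'_c\supset F_c$ for the forests of $X'$. For a vertex $(v,K)$ of $L(X')$, let $R_{(v,K)}$ be $K$ with the edges of $F_v$ collapsed. Its vertices are the vertices of $L(X)$ over $(v,K)$. Its edges are the edges $k\subset K$ with $v\in X'_k\setminus X_k$, and they have finite stabilizers. To an incident edge $(e,J)$ assign the image of $J$ in $R_{(v,K)}$.

If $v\in X'_k\setminus X_k$, then exactly one edge of $X'_k$ contains $v$, and $v$ is its terminal vertex. Uniqueness of this edge gives (T1). Since $v$ is terminal, the subtree assigned to $(e,J)$ at its initial vertex has no edge, which gives (T2).

Finally, let $e$ run from $u$ to $v$. For $k\subset J$ we have $u\in X_k$, so $e\subset X_k$ if and only if $v\in X_k$. Thus $J\cap F_e=J\cap F_v$. The edges of $L(X)$ over $(e,J)$ therefore correspond bijectively to the vertices of the image of $J$ in $R_{(v,K)}$, and they have the endpoints prescribed by Definition \ref{def:tight}.
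\end{proof}

\subsection{Roots and an ordering}\label{sec:order}

Each $G_k$ is finite, so we may choose a vertex $y_k$ of $T$ fixed by $G_k$, with $y_{gk}=gy_k$. We call it the \emph{root} of $k$.

Let $\Omega$ be the set of $G$-orbits of pairs $(k,v)$, where $v$ is a vertex of $T$, and write $\rho(k,v)\in\Omega$ for the orbit of $(k,v)$. Well-order $\Omega$ so that orbits with smaller $d(y_k,v)$ come first. For an edge $e$ of $T$, the \emph{far endpoint of $e$ for $k$} is the endpoint $v$ farther from $y_k$, and we put $\rho(k,e)=\rho(k,v)$. The edge $e$ is the first edge on the path from $v$ to $y_k$, so it is determined by $(k,v)$. This proves the following.

\begin{lem}\label{lem:order}
\begin{enumerate}[(1)]
\item If $x$ is an endpoint of $e$, then $\rho(k,x)\le\rho(k,e)$, with equality exactly when $x$ is the far endpoint for $k$.
\item Let $v$ be the far endpoint of $e$ for $k$, and $v'$ that of $e'$ for $k'$. If $g(k,v)=(k',v')$, then $ge=e'$.
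\end{enumerate}
\end{lem}

\subsection{Induced splittings and spurs}

For an edge $k$ of $S$, let $\Sigma_k(T)$ be the set of cells $c$ of $T$ with $k\subset S(G_c)$. It is a subforest of $T$, and $\Sigma_{gk}(T)=g\Sigma_k(T)$. The edge groups of $T$ are all elliptic in $S$ if and only if no $\Sigma_k(T)$ contains an edge.

\begin{lem}\label{lem:finite}
If $T$ is cocompact, then only finitely many cells of $\Sigma_k(T)$ have finitely generated stabilizer.
\end{lem}

\begin{proof}
Let $G_c$ be finitely generated, and let $k_1,\dots,k_r$ represent the $G_c$-orbits of edges of $S(G_c)$. If $gc\in\Sigma_k(T)$, then $g^{-1}k=hk_i$ for some $h\in G_c$ and some $i$. So $gc=(gh)c$, where $gh$ is one of the finitely many elements taking some $k_i$ to $k$. There are finitely many orbits of cells $c$.
\end{proof}

\begin{lem}\label{lem:prune}
Let $\calL$ be a $G$-invariant set of triples $(k,v,e)$, in each of which $v$ is a spur of $\Sigma_k(T)$ and $e$ is the edge of $\Sigma_k(T)$ at $v$. Suppose that no edge of $T$ occurs in $\calL$ with both of its endpoints. Then there is a tight cleaving $T'\to T$ such that:
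\begin{enumerate}[(1)]
\item it maps each $\Sigma_k(T')$ injectively into $\Sigma_k(T)$, and the image misses $v$ and $e$ whenever $(k,v,e)\in\calL$;
\item every subgroup that is elliptic in both $S$ and $T$ is elliptic in $T'$.
\end{enumerate}
If $\calL$ is a single orbit, the hypothesis on endpoints is automatic and the cleaving is elementary.
\end{lem}

\begin{proof}
Let $R_v$ be $S$ with all edges collapsed except those $k$ for which some triple $(k,v,e)$ lies in $\calL$. For an edge $f$ at $v$, let $R_{v,f}$ be the image of $S(G_f)$ if this is non-empty. Otherwise let it be the image of a vertex fixed by $G_f$, chosen equivariantly in $f$. An edge $k$ of $R_v$ lies in $R_{v,f}$ exactly when $f\in\Sigma_k(T)$, that is, when $(k,v,f)\in\calL$. This gives (T1), and the hypothesis on endpoints gives (T2).

The stabilizer $G_x$ of a vertex $x$ of $R_v$ preserves the preimage of $x$ in $S$, so $S(G_x)$ lies in that preimage. These preimages are pairwise disjoint and contain no edge of $R_v$. Hence at most one vertex of $\Sigma_k(T')$ lies over $v$, and none does if $k$ is an edge of $R_v$. This proves (1). A group fixing $v\in T$ and $w\in S$ fixes the image of $w$ in $R_v$, which proves (2).

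If $\calL$ is one orbit, an edge occurring with both endpoints would be inverted. The edges of $\bigsqcup_vR_v$ correspond to the triples $(k,v,e)\in\calL$, so they form one orbit. An element of $G_e$ whose axis contains $k$ is hyperbolic in $R_{v,e}$, so the cleaving is elementary.
\end{proof}

\section{The main theorem and its proof}

We say that $T$ is the \emph{direct limit} of $T_0\to T_1\to\cdots$ if there are compatible equivariant simplicial surjections $T_n\to T$, and any two cells of $T_n$ with the same image in $T$ have the same image in some $T_m$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $G$ be a group, $T$ a $G$-tree, and $S$ a $G$-tree whose edge stabilizers are finite of bounded order. Let $\calH$ be a collection of subgroups that are elliptic in both trees.
\begin{enumerate}[(1)]
\item $T$ is the direct limit of a sequence $T_0\to T_1\to\cdots$, in which each $T_n$ is a tight cleaving of $T_{n+1}$ relative to $\calH$ and the edge groups of $T_0$ are elliptic in $S$.
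\item Suppose that $S$ and $T$ are cocompact and that $T$ has no wild line. Then the sequence can be taken to be finite, ending at $T$. Unless all edge groups of $T$ are elliptic in $S$, the tree $T$ has an elementary cleaving relative to $\calH$. If all vertex groups, or all edge groups, of $T$ are finitely generated, then the finite sequence can be taken to consist of elementary cleavings.
\item With no further hypothesis, let $e$ be any edge of $T$ such that $G_e$ is not elliptic in $S$. Then there are an endpoint $v$ of $e$, a factor $C$ of $G_e$ and a $G_v$-tree $\check T_v$ such that:
\begin{enumerate}[(a)]
\item $C$ has a non-trivial one-edge splitting over a finite group, whose vertex groups are elliptic in $S$;
\item $C$ is the stabilizer of a vertex of $\check T_v$, and the edge groups of $\check T_v$ are the $G_v$-conjugates of the vertex groups in (a);
\item the stabilizers of the vertices in the other orbits are the vertex groups of a non-trivial one-edge splitting of $G_v$ over a finite group;
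\item every subgroup of $G_v$ that is elliptic in $S$ is elliptic in $\check T_v$, and so is $t^{-1}Ct$ whenever $t\in G$ takes $v$ to the other endpoint of $e$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(1) Fix an invariant orientation of $T$ and put $X^0_k=\{y_k\}$. Obtain $X^{n+1}$ from $X^n$ as in Lemma \ref{lem:grow}, using this orientation when $n$ is even and its opposite when $n$ is odd. Put $T_n=L(X^n)$. By Lemmas \ref{lem:leaf} and \ref{lem:grow}, each $T_n$ is a tight cleaving of $T_{n+1}$ relative to $\calH$.

The tree $X^{2n}_k$ contains the ball of radius $n$ about $y_k$. So for each cell $c$ of $T$, any finite path in $S$ lies in the forest $F_c$ of $X^n$ once $n$ is large. Hence $T$ is the direct limit. For $X^0$ the forests $F_e$ have no edges, so the edge groups of $T_0$ have the form $G_e\cap G_w$ with $w$ a vertex of $S$.

\smallskip
(2) We first bound the diameters of the components of the forests $\Sigma_k(T)$. A reduced path in $T$ with more edges than there are orbits of oriented edges contains two oriented edges in one orbit. An element taking the first to the second is hyperbolic, and its axis is made of translates of a subpath. As there is no wild line, the reduced paths containing no cell with finitely generated stabilizer have bounded length. By Lemma \ref{lem:finite} and cocompactness of $S$, the number of cells of $\Sigma_k(T)$ with finitely generated stabilizer is bounded independently of $k$. So all components of all $\Sigma_k(T)$ have diameter at most some $D$.

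If some edge group is not elliptic in $S$, then some $\Sigma_k(T)$ has an edge, and therefore a spur. Lemma \ref{lem:prune}, applied to the orbit of the corresponding triple, gives an elementary cleaving relative to $\calH$.

Orient $T$ invariantly, and pull this orientation back to each cleaving. Apply Lemma \ref{lem:prune} to all triples $(k,v,e)$ in which the spur $v$ is the terminal vertex of $e$, obtaining $T'$. Apply it to $T'$ with all triples in which the spur is the initial vertex, obtaining $T''$. Then $\Sigma_k(T'')$ embeds in $\Sigma_k(T)$, and the image contains no edge incident to a spur of $\Sigma_k(T)$. Indeed, if such an edge survives the first step, then the spur is its initial vertex and is still a spur, so it is removed in the second. The components of $\Sigma_k(T'')$ thus have diameter at most $\max(D-2,0)$. After finitely many repetitions no edges remain, and we have reached $T_0$.

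If all vertex groups or all edge groups are finitely generated, then each $\Sigma_k(T)$ has finitely many edges, by Lemma \ref{lem:finite}. Add up these numbers over representatives $k$ of the orbits of edges of $S$. While the sum is positive there is a spur, and Lemma \ref{lem:prune}, applied to a single orbit, reduces the sum.

\smallskip
(3) For $\alpha\in\Omega$, let $F^{\le\alpha}$ be the forest consisting of all vertices of $S$ and the edges $k$ with $\rho(k,e)\le\alpha$. Define $F^{<\alpha}$ similarly. Both forests are $G_e$-invariant. The group $G_e$ contains a hyperbolic element, and $\rho(\cdot,e)$ takes finitely many values on the axis of any such element. So there is a least $\alpha$ for which $F^{\le\alpha}$ contains the axis of an element of $G_e$, and $F^{<\alpha}$ contains no such axis.

Choose such an axis in $F^{\le\alpha}$ and an edge $k$ on it with $\rho(k,e)=\alpha$. Let $v$ be the far endpoint of $e$ for $k$. Let $K$ be the component of $F^{\le\alpha}$ containing $k$, and let $C$ be its stabilizer in $G_e$. Collapsing the components of $F^{\le\alpha}$ in $S$ shows that $C$ is a factor of $G_e$. We claim:
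\begin{equation}\label{eq:claim}
\text{if $g\in G$, $gk\subset K$ and $gv$ is an endpoint of $e$, then $g\in C$.}
\end{equation}
Indeed, $\alpha=\rho(gk,gv)\le\rho(gk,e)\le\alpha$, so $gv$ is the far endpoint of $e$ for $gk$. By Lemma \ref{lem:order}(2), $g\in G_e$. Then $gK$ is the component containing $gk$, which is $K$.

Let $R$ be the $G_v$-tree obtained from $S$ by collapsing all edges outside $G_vk$, and let $\bar K\subset R$ be the image of $K$. By \eqref{eq:claim}, the edges of $K$ in $G_vk$ are those of $Ck$, and so are the edges $k'$ of $K$ with $\rho(k',e)=\alpha$. Thus $C$ acts on $\bar K$ with one orbit of edges, finite edge stabilizers and a hyperbolic element. Each vertex stabilizer of this action preserves a subtree of $F^{<\alpha}$. It therefore contains no hyperbolic element, and it is elliptic in $S$ by Lemma \ref{lem:min}. This proves (a).

Again by \eqref{eq:claim}, each edge of $R$ lies in exactly one of the subtrees $g\bar K$, indexed by $gC\in G_v/C$. Let $\check T_v$ be their incidence tree. The vertex $C\in G_v/C$ has stabilizer $C$, and the stabilizers of the edges at this vertex are the vertex stabilizers of $C$ acting on $\bar K$. The vertices outside $G_v/C$ are those of $R$. This proves (b) and (c).

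A subgroup of $G_v$ that is elliptic in $S$ fixes a vertex of $R$, hence of $\check T_v$. Finally, suppose that $tv$ is the other endpoint of $e$. If $t^{-1}K$ contained an edge $hk$ with $h\in G_v$, then \eqref{eq:claim} would give $th\in C\le G_v$, which is absurd. So $t^{-1}K$ maps to a single vertex of $R$, and $t^{-1}Ct\le G_v$ fixes that vertex. This proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If some $G$-tree is visibly many ended relative to $\calH$, then $G$ is many ended relative to $\calH$, by Lemma \ref{lem:visible}. Conversely, let $S$ be the tree of a non-trivial one-edge splitting over a finite group relative to $\calH$. The tree $T_0$ of Theorem \ref{thm:main} is visibly many ended relative to $\calH$, again by Lemma \ref{lem:visible}. This proves (1) and (2).

The vertex groups of a one-edge splitting of a finitely generated accessible group over a finite group are finitely generated and accessible. So elementary cleavings preserve the hypotheses of (3). Each of them replaces one vertex group, and one edge group, by at most two vertex groups of such a splitting. By K\"onig's lemma, an infinite process would contradict accessibility. The final tree has no wild line and no elementary cleaving relative to $\calH$. If $S$ exists, then by Theorem \ref{thm:main}(2) the edge groups of the final tree are elliptic in $S$, and Lemma \ref{lem:visible} applies.
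\end{proof}

\begin{rem}
Suppose that we are in the situation of Theorem \ref{thm:main}(2), that $G$ is not elliptic in $S$, and that the edge groups of $T$ are infinite. If these edge groups are all elliptic in $S$, we are in case (1) of \cite[Theorem 3.1]{Tou15}. Otherwise there is an elementary cleaving, and the minimal subtree of the incidence tree $\check R_v$ is the blow up in case (2) of that theorem. So Touikan's dichotomy holds whenever there is no wild line. Part (3) shows what survives in general, with a factor $C$ in place of $G_e$.

One qualification is needed, here and in \cite{Tou15}: the blow up is trivial when $G_e=G_v$. This case cannot be excluded. Let $C=\langle a,b^2,bab^{-1}\rangle$, which has index two in $F(a,b)$, and consider
\[
\Z^2*_{\langle a\rangle}C*_CF(a,b)\cong\Z^2*\Z,
\]
where $a$ is a basis element of $\Z^2$. At $\Z^2$ either kind of blow up would have finite edge groups, and the other two vertex groups are elliptic in any tree in which $C$ is. This is why we state our results in terms of cleavings.
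\end{rem}

\begin{exa}\label{ex:sharp}
Let $G$ be free of rank two, and let $N$ be the kernel of a surjection onto $\Z$ or onto $\Z/2*\Z/2$. Then $G$ acts on a line $T$, the Bass--Serre tree of an HNN extension or an amalgam with edge group $N$. Since $N$ has index at most two in each vertex group, no vertex group has a non-trivial blow up in which $N$ is elliptic. So the conclusion of \cite[Theorem 3.1]{Tou15} fails for $T$.

Moreover, no finite sequence of tight cleavings makes $T$ visibly many ended. If $N$ is elliptic in a $G$-tree in which $G$ is not, then the fixed subtree of $N$ is $G$-invariant, so $N$ fixes an edge. By Lemma \ref{lem:tight} and induction, $N$ fixes an edge in every tree obtained from $T$ by finitely many tight cleavings. If one of these were visibly many ended, Lemma \ref{lem:visible} would give a non-trivial $G$-tree with finite edge stabilizers in which $N$ is elliptic. The infinite group $N$ would fix an edge of that tree, a contradiction.

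In fact no test on finite subtrees of $T$ can work in general. A closed orientable surface group of genus two also maps onto $\Z$ with kernel free of countably infinite rank. Its line carries the same groups and inclusions as the line for $G\to\Z$, but the surface group is one ended.
\end{exa}

\section{Splittings of free and virtually free groups}

\begin{proof}[Proof of Theorem \ref{thm:vfree}]
A virtually free group of any rank acts on a tree $S$ with finite vertex stabilizers; see \cite{Sco} or \cite[Chapter IV]{DD}. Their orders are at most the index of a free subgroup. The infinite group $G_e$ is not elliptic in $S$, so Theorem \ref{thm:main}(3) applies. By (a), $C$ is a non-trivial amalgam or HNN extension of finite groups, so it is infinite and finitely generated. By (b), $\check T_v$ has finite edge groups and exhibits $C$ as a factor of $G_v$. The last assertion is (d).
\end{proof}

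For Theorem \ref{thm:basis} we choose spanning trees greedily, as in Kruskal's algorithm \cite{Kru}. Let $\Gamma$ be a connected graph with a well-ordered set of edges. Call an edge \emph{closing} if it is a loop or if its endpoints are joined by a path of earlier edges.

By transfinite induction, the endpoints of a closing edge are joined by a path of earlier non-closing edges. The last edge of any embedded cycle is closing. So the non-closing edges form a spanning tree, and $\pi_1\Gamma$ has a basis $\{z_\epsilon\}$ indexed by the closing edges. The conjugacy class of $z_\epsilon$ is represented by a loop $\gamma_\epsilon$ that crosses $\epsilon$ once and otherwise crosses only earlier edges.

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Let $G$ be the free group, $T$ the Bass--Serre tree, and $S$ the Cayley tree of a basis of $G$. For a cell $c$ of $G\backslash T$ with lift $\tilde c$, put $\Gamma_c=G_{\tilde c}\backslash S$. Its fundamental group is the vertex or edge group at $c$, and its edges are the $G$-orbits of pairs $(k,c')$ with $c'$ a lift of $c$. For each end of an edge $e$ there is a covering map $\Gamma_e\to\Gamma_v$, which induces the edge map up to conjugacy.

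The edge set of $\bigsqcup_v\Gamma_v$ is the well-ordered set $\Omega$ of Section \ref{sec:order}. By Lemma \ref{lem:order}(2), $\rho$ defines an injection from the edge set of $\bigsqcup_e\Gamma_e$ to $\Omega$, and we use it to order that set. By Lemma \ref{lem:order}(1), one of the two covering maps sends an edge $\epsilon$ of $\Gamma_e$ to $\rho(\epsilon)$, and the other sends it to an earlier edge. We now have a basis $\{z_\epsilon\}$ of every vertex and edge group. For the edge groups, these are the bases $\calB_e$.

Let $\epsilon$ be a closing edge of $\Gamma_e$, and put $\delta=\rho(\epsilon)$. Both covering maps send each edge of $\gamma_\epsilon$ other than $\epsilon$ to an edge earlier than $\delta$. So one image of $\gamma_\epsilon$ crosses only edges earlier than $\delta$. The other crosses $\delta$ exactly once, and otherwise crosses only earlier edges. Hence $\delta$ is closing, and this second image is conjugate to an element
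\[
x_\delta=z_\delta^{\pm1}w_\delta,
\]
where $w_\delta$ is a word in the $z_{\delta'}$ with $\delta'<\delta$. As $\rho$ is injective, each $\delta$ arises from at most one $\epsilon$. For the remaining closing edges $\delta\in\Omega$, put $x_\delta=z_\delta$.

For each vertex $v$ and each initial segment $I$ of the closing edges of $\Gamma_v$, the family $(x_\delta)_{\delta\in I}$ is a basis of $\langle z_\delta:\delta\in I\rangle$. This follows by transfinite induction: a successor step is a sequence of Nielsen moves, and a limit step is an increasing union. So the $x_\delta$ form bases $\calB_v$, and a word in the $z_{\delta'}$ with $\delta'<\delta$ is a word in the $x_{\delta'}$ with $\delta'<\delta$. The injection $z_\epsilon\mapsto x_{\rho(\epsilon)}$ has the required property.
\end{proof}

\begin{exa}
The conjugations cannot be dropped. Amalgamate $A=F(a,b)$ and $B=F(x,y)$ along a free group $C$ of rank two, by setting $a^2=x$ and $b^2=gyg^{-1}$ with $g=yx$. The result is free on $a$ and $g^{-1}bg$. The group $C$ contains no primitive element of $A$, since it dies in $H_1(A;\Z/2)$. It is a proper subgroup of rank two in $B$, so it is not a free factor of $B$. Hence $C$ is not the free product of a free factor of $A$ and a free factor of $B$.
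\end{exa}

\section{Graphs of virtually free groups}

To prove Theorem \ref{thm:algorithm} we show that the absence of cleavings can be checked. Let $A$ be a finitely generated group with a list $C_1,\dots,C_m$ of finitely generated subgroups. By a \emph{coset} we mean a pair $(i,gC_i)$.

Call $(A;C_1,\dots,C_m)$ \emph{loose} if $A$ has a non-trivial one-edge splitting over a finite group, with tree $R$, such that an edge of $R$ lies in $gR(C_i)$ for at most one coset $(i,gC_i)$. A vertex of a graph of groups is \emph{loose} if its group, with the list of incident edge groups, is loose. Finite members of the list have no effect on this property.

\begin{lem}\label{lem:loose}
Let $G$ be the fundamental group of a finite graph of finitely generated groups with infinite edge groups. If $G$ has more than one end, then some vertex is loose.
\end{lem}

\begin{proof}
Let $T$ be the Bass--Serre tree, and let $S$ be the tree of a one-edge splitting given by Stallings' theorem. As in the proof of Lemma \ref{lem:visible}, some vertex group is not elliptic in $S$. So some $\Sigma_k(T)$ is non-empty, and it is finite by Lemma \ref{lem:finite}. Choose a vertex $v$ of valence at most one in it, and let $R$ be $S$ with all edges outside $G_vk$ collapsed.
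\end{proof}

A \emph{cut} is an infinite subset $X\subset A$, with infinite complement, such that only finitely many edges $\{g,gs\}$ of the Cayley graph leave $X$. It \emph{divides} the coset $(i,gC_i)$ if $gC_i\cap X$ and $gC_i\setminus X$ are both infinite.

\begin{lem}\label{lem:cut}
$(A;C_1,\dots,C_m)$ is loose if and only if some cut divides at most one coset.
\end{lem}

\begin{proof}
Suppose that $R$ and its edge $k$ witness looseness. Fix a vertex $w$ of $R$, and let $X$ be the set of $g\in A$ for which $gw$ lies on a chosen side of $k$. If $\{g,gs\}$ leaves $X$, then $g^{-1}k\subset[w,sw]$, which holds for finitely many $g$. Since $k$ lies on an axis, $X$ and its complement are infinite. So $X$ is a cut.

If $k\not\subset gR(C_i)$, then $H=gC_ig^{-1}$ preserves a subtree $Y$ that does not contain $k$. If $h\in H$ and $k$ separates $hgw$ from $Y$, then $h^{-1}k$ lies on the path from $gw$ to $Y$. This holds for finitely many $h$, so $X$ does not divide $(i,gC_i)$.

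For the converse we use the standard device of doubling. Discard the finite $C_i$. If none remain, apply Stallings' theorem to $A$. Otherwise let $D$ be the fundamental group of the graph with two vertices, both carrying $A$, joined by one edge for each $C_i$. By Lemma \ref{lem:loose}, it suffices to show that $D$ has more than one end.

Choose a finite generating set of $A$ that contains generators of each $C_i$. Then $D$ acts freely and cocompactly on a connected, locally finite graph $Z$ built as follows. There is a copy of the Cayley graph of $A$ for each vertex of the Bass--Serre tree. For each edge of the tree, there is a family of edges matching a coset in one copy with a coset in the other.

Choose a coset $(i,gC_i)$ such that the given cut $X$ divides no other. Identify two adjacent copies with $A$ so that the matching between them is the identity on this coset, and colour both copies by the characteristic function of $X$. Each other coset in these two copies has all but finitely many of its elements of one colour. Give that colour to the whole part of $Z$ attached along it. Only finitely many of these cosets contain both colours, since such a coset contains an edge leaving $X$. So both colours occur infinitely often, and only finitely many edges of $Z$ join different colours. Hence $D$ has more than one end.
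\end{proof}

\begin{lem}\label{lem:decide}
Looseness is decidable, uniformly, when $A$ is given as the fundamental group of a finite graph of finite groups and the $C_i$ are given by finite generating sets.
\end{lem}

\begin{proof}
We use monadic second-order logic, following Muller and Schupp \cite{MuS}. Consider $A$ with the operations of right multiplication by generators and a predicate for finiteness of subsets. A left coset of $C_i$ is a minimal non-empty set closed under right multiplication by the generators of $C_i$ and their inverses. So the condition in Lemma \ref{lem:cut} is a monadic second-order sentence, which can be computed from the data.

Search for a homomorphism from $A$ to a finite group that is injective on the finite vertex groups. Its kernel $F$ is free of finite index, and we can compute a basis and a right transversal. This identifies $A$ with finitely many copies of $F$. On each copy, a generator acts as right multiplication by a fixed word followed by a change of copy. In the rooted tree of all words in the basis and its inverses, the set of reduced words, right multiplication in $F$, and finiteness are all definable. Our sentence therefore translates effectively into a sentence about a regular rooted tree of finite degree. By Rabin's theorem \cite{Rab}, the monadic second-order theory of that tree is decidable.
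\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
We first show that $G$ is the fundamental group of a finite graph of finitely generated virtually free groups with no loose vertex. Start from any such graph, with Bass--Serre tree $T$, and suppose that $R$ witnesses looseness of a vertex $v$.

If all incident edge groups are elliptic in $R$, blow up $v$ using $R$. Otherwise put $R_v=R$, and let $R_{v,f}$ be $R(G_f)$ if this is non-empty and a fixed vertex of $G_f$ if not. Make these choices equivariantly, and take single points at the vertices outside the orbit of $v$. Looseness gives (T1), and the absence of inversions gives (T2), so we obtain an elementary cleaving.

In both cases we get another finite graph of finitely generated virtually free groups, in which $G_v$ has been replaced by the vertex groups of $R$. These meet a free subgroup of finite index in $G_v$ in proper free factors, which have smaller rank. So the process terminates.

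Next, the finite graphs of finitely generated virtually free groups can be enumerated. Present each vertex and edge group as the fundamental group of a finite graph of finite groups, and specify the edge maps on generators. The word problem tells us which specifications define homomorphisms $\phi\colon C\to A$. To test injectivity, compute free subgroups of finite index $A_0\le A$ and $C_0\le\phi^{-1}(A_0)$. Then $\phi$ is injective on $C_0$ if and only if $\phi(C_0)$ has the same rank as $C_0$, which can be decided by folding \cite{St83}. In that case $\ker\phi$ is finite and normal, so it is trivial if and only if $\phi$ is injective on the finite vertex groups of $C$.

By Lemma \ref{lem:decide} we can list those graphs that have no loose vertex. Enumerating Tietze transformations in parallel, we eventually find one whose fundamental group is $G$, together with an isomorphism. Collapse its edges with infinite groups. By Lemma \ref{lem:loose}, each resulting vertex group has at most one end, so this is the required decomposition.

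Such a vertex group is finite exactly when it comes from a single vertex with a finite group. As long as possible, collapse a non-loop edge whose group equals the group at one of its endpoints. If an edge remains, then $G$ splits non-trivially over a finite group. So $G$ is one ended if and only if what remains is a single vertex with an infinite group and no edges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bas} H. Bass, Covering theory for graphs of groups, \emph{J. Pure Appl. Algebra} 89 (1993), 3--47.

\bibitem{BF91} M. Bestvina and M. Feighn, Bounding the complexity of simplicial group actions on trees, \emph{Invent. Math.} 103 (1991), 449--469.

\bibitem{BF94} M. Bestvina and M. Feighn, Outer limits, unpublished preprint.

\bibitem{Cas} C. H. Cashen, A geometric proof of the structure theorem for cyclic splittings of free groups, arXiv:1208.3652.

\bibitem{DF} G.-A. Diao and M. Feighn, The Grushko decomposition of a finite graph of finite rank free groups: an algorithm, \emph{Geom. Topol.} 9 (2005), 1835--1880.

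\bibitem{DD} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Dun98} M. J. Dunwoody, Folding sequences, \emph{Geom. Topol. Monogr.} 1 (1998), 139--158.

\bibitem{Gui} V. Guirardel, C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres, \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005), 847--888.

\bibitem{Hug} S. Hughes, Lattices in a product of trees, hierarchically hyperbolic groups and virtual torsion-freeness, \emph{Bull. Lond. Math. Soc.} 54 (2022).

\bibitem{Kru} J. B. Kruskal, On the shortest spanning subtree of a graph and the traveling salesman problem, \emph{Proc. Amer. Math. Soc.} 7 (1956), 48--50.

\bibitem{MS} M. Mihalik and S. Shepherd, Splittings of one-ended groups with one-ended halfspaces, arXiv:2308.06218.

\bibitem{MuS} D. E. Muller and P. E. Schupp, The theory of ends, pushdown automata, and second-order logic, \emph{Theoret. Comput. Sci.} 37 (1985), 51--75.

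\bibitem{Rab} M. O. Rabin, Decidability of second-order theories and automata on infinite trees, \emph{Trans. Amer. Math. Soc.} 141 (1969), 1--35.

\bibitem{Sco} G. P. Scott, An embedding theorem for groups with a free subgroup of finite index, \emph{Bull. London Math. Soc.} 6 (1974), 304--306.

\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{She} A. Shenitzer, Decomposition of a group with a single defining relation into a free product, \emph{Proc. Amer. Math. Soc.} 6 (1955), 273--279.

\bibitem{St71} J. R. Stallings, \emph{Group theory and three-dimensional manifolds}, Yale University Press, 1971.

\bibitem{St83} J. R. Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983), 551--565.

\bibitem{St91} J. R. Stallings, Foldings of $G$-trees, in \emph{Arboreal group theory}, MSRI Publ. 19, Springer, 1991, 355--368.

\bibitem{Swa} G. A. Swarup, Decompositions of free groups, \emph{J. Pure Appl. Algebra} 40 (1986), 99--102.

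\bibitem{Tou15} N. Touikan, On the one-endedness of graphs of groups, arXiv:1403.6452.

\bibitem{Tou18} N. Touikan, Detecting geometric splittings in finitely presented groups, \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{Wil} H. Wilton, One-ended subgroups of graphs of free groups with cyclic edge groups, \emph{Geom. Topol.} 16 (2012), 665--683.

\end{thebibliography}
\end{document}
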